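\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}

\title{On maximal rank actions of $\R^k$ with positive entropy\\
       and the manifolds that carry them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $k\geqslant2$. The units of a totally real number field of degree
$k+1$ give an action of $\Z^k$ by automorphisms of the torus
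$\T^{k+1}$, known as a Cartan action. Its suspension is a locally free
action of $\R^k$ on a closed manifold of dimension $2k+1$. The main
dynamical features of this example make sense on any manifold of the
same dimension. Throughout, smooth means $\mathcal{C}^\infty$.

\begin{defi}
Consider a smooth action of $\R^k$ on a compact manifold of dimension
$2k+1$. An ergodic invariant probability measure is called a
\emph{Cartan measure} if:
\begin{itemize}
\item almost every orbit has dimension $k$,
\item among the $k+1$ Lyapunov exponents transverse to the orbits,
      which are linear forms on $\R^k$, any $k$ are linearly independent,
\item some element of $\R^k$ has positive entropy.
\end{itemize}
\end{defi}

The last two conditions also define Cartan measures for actions of
$\Z^k$ in dimension $k+1$. Actions with such a measure are usually
called \emph{maximal rank positive entropy actions}. Kalinin, Katok and
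Rodriguez Hertz \cite{KKRH} proved that a Cartan measure is absolutely
continuous, both for $\Z^k$ and for locally free actions of $\R^k$.
They also set out a program for the further study of these actions,
which includes the topology of the underlying manifolds.

For $\Z^k$, this topology is very constrained. Katok and Rodriguez Hertz
\cite{KRH} showed that no sphere carries such an action, and that in odd
dimension an orientable manifold which carries one has a torus as a
connected summand. This disproved Conjecture~4 of \cite{KKRH}.

For $\R^k$, the only examples known to the authors of \cite{KKRH} were
time changes of suspensions, which live on bundles over $\T^k$, and
their Problem~4 asks whether there are others. To our knowledge, the
question of which manifolds can occur has remained open. It is not clear
beforehand whether to expect the rigidity of $\Z^k$ or the flexibility of
flows, which can be made ergodic and nonuniformly hyperbolic on every
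closed connected manifold of dimension at least three \cite{HPT}.

We show that hyperbolicity and entropy force nothing on the manifold
beyond the existence of a compact orbit.

\begin{theo}\label{TheoFree}
Let $M$ be a closed connected manifold of dimension $2k+1$, where
$k\geqslant2$. The following are equivalent:
\begin{enumerate}
\item $M$ carries a smooth locally free action of $\R^k$ with a Cartan
      measure,
\item $M$ carries a smooth locally free action of $\R^k$ with a compact
      orbit.
\end{enumerate}
When they hold, the first action can be chosen to have a null-homotopic
compact orbit, and it is then not a time change of a suspension.
\end{theo}

For example, every principal $\T^k$-bundle over a closed connected
$(k+1)$-manifold qualifies. When $k\geqslant3$ some of these bundles are
simply connected: take as base a connected sum of $k$ copies of
$\Sp^2\times\Sp^{k-1}$, and choose the bundle so that $\pi_2$ of the base
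maps onto $\pi_1(\T^k)$.

A locally free action needs $k$ independent vector fields, which already
excludes $\Sp^5$. If local freeness is only required almost everywhere,
no restriction is left.

\begin{theo}\label{TheoSmooth}
Every compact connected manifold of dimension $2k+1$, $k\geqslant2$,
with or without boundary, carries a smooth action of $\R^k$ with a
Cartan measure whose density is smooth and Lebesgue-almost everywhere
positive. In particular this action is ergodic for the Lebesgue measure
class.
\end{theo}

On spheres, one can moreover be analytic and preserve a volume form.

\begin{theo}\label{TheoAnalytic}
For every $k\geqslant2$ there are real analytic actions of $\R^k$,
preserving an analytic volume form:
\begin{itemize}
\item on some homotopy sphere of dimension $2k+1$, which is $\Sp^5$ if
      $k=2$, such that the volume is a Cartan measure,
\item on the standard sphere $\Sp^{2k+1}$, such that the volume has two
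      ergodic components, both of them Cartan measures.
\end{itemize}
\end{theo}

All our actions contain the same invariant open set: the suspension of a
well chosen Cartan action, with one compact orbit removed. The choice is
a higher rank version of the one made by Cappell and Shaneson \cite{CS}
to turn mapping tori into homotopy spheres. Their condition bears on a
single matrix, and solutions seem to be known only in low dimensions
\cite{EIP}. We show that the corresponding condition on a whole group of
units can be met in every dimension.

The rest consists in closing up the end of this open set. We use the
blow-up of Katok and Lewis \cite{KL}, in which a power of the radius
makes the volume smooth. We also change the smooth structure at a
boundary by pulling back the infinitesimal generators under a singular
change of the normal coordinate; see \cite{Klo1,Klo2}, and the
Muller--Tsuboi trick in dimension one.

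\begin{rema}
From the measurable point of view, our examples are suspensions. Theorem
\ref{TheoFree} answers Problem~4 of \cite{KKRH} for actions on closed
manifolds, and says nothing about its version up to measurable
isomorphism. Nor do we try to list the manifolds satisfying the second
condition of that theorem, a question which no longer involves
hyperbolicity.
\end{rema}

In the whole paper we set $d=k+1$, $n=2k+1$ and $\T^m=\R^m/\Z^m$, and
$\D^d$ is the closed unit ball of $\R^d$. A function, vector field or
density is \emph{flat} along a set if it vanishes there with all its
derivatives.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A group of units with vanishing homology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we choose the number field. We first work modulo each
prime, then over the integers.

\begin{defi}
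A monic polynomial $f$ of degree $d$ over a field is \emph{bad} if it
has, over the algebraic closure, a monic factor $g$ with $0<\deg g<d$ and
\begin{equation}\label{bad}
g(0)^2=g(1)^2=1.
\end{equation}
Otherwise it is \emph{good}.
\end{defi}

A linear polynomial $x-r$ can satisfy \eqref{bad} only in characteristic
$3$, since the equations give $2r=1$ and $r^2=1$.

\subsection{Local case}

\begin{lemm}\label{local}
There are signs $\varepsilon_0,\varepsilon_1\in\{\pm1\}$ such that for
every prime $p$, some good $f\in\F_p[x]$ satisfies $f(0)=\varepsilon_0$
and $f(1)=\varepsilon_1$.
\end{lemm}

\begin{proof}
Let $\gamma$ generate $\F_{p^m}^\times$ and let $h$ be its minimal
polynomial. The monic factors $h_J$ of $h$ correspond to the subsets
$J\subset\{0,\dots,m-1\}$, and $h_J(0)=\pm\gamma^{e_J}$ with
$e_J=\sum_{i\in J}p^i$. If $h_J$ is neither $1$ nor $h$, then
\begin{equation}\label{exponent}
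0<e_J<\frac{p^m-1}{p-1},\qquad\text{hence}\qquad h_J(0)\notin\F_p .
\end{equation}

\emph{If $p=2$ or $p=3$}, take $m=d$ and $f=h$. It is good by
\eqref{exponent}, and $f(0)$, $f(1)$ are non-zero. We define
$\varepsilon_0$ and $\varepsilon_1$ by the values obtained for $p=3$.

\emph{If $p\geqslant5$}, let $m\geqslant1$ be the odd number among $d-2$
and $d-3$. We have $h(1)\neq0$. Moreover $h(0)$ is, up to sign, a
generator of $\F_p^\times$, so that $h(0)^2\neq1$. We look for $f=hq$
where $q\in\F_p[x]$ is monic of degree $2$ or $3$, with
\[ q(0)=\varepsilon_0/h(0),\qquad q(1)=\varepsilon_1/h(1). \]

We claim that $q$ can be chosen to split over $\F_{p^2}$ and to have no
non-constant monic factor satisfying \eqref{bad}. Neither a linear factor
nor $q$ itself can satisfy \eqref{bad}, which settles the case of degree
$2$. In degree $3$, for $a\in\F_p\setminus\{0,1\}$ let $q_a$ be the
unique choice with $q_a(a)=0$; it splits over $\F_{p^2}$. If a factor
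$q_a/(x-r)$ satisfies \eqref{bad}, then $r^2=q(0)^2$ and
$(r-1)^2=q(1)^2$. So $r$ is the element $r_0\in\F_p$ given by
$2r_0-1=q(0)^2-q(1)^2$, which does not depend on $a$. Suppose that
$q_a(r_0)=0$ for all $a$. Then $r_0\neq0,1$ and all the $q_a$ are equal
to $q_{r_0}$, which thus has $p-2$ distinct roots. This forces $p=5$ and
$q_{r_0}=(x-2)(x-3)(x-4)$, whose value at $0$ is $1$. This contradicts
$q(0)^2\neq1$, and the claim follows.

Assume now that $f=hq$ is bad. Write the offending factor as $g=h_Jg'$
with $g'$ dividing $q$. Then $h_J(0)=\pm1/g'(0)$ lies in
$\F_{p^m}\cap\F_{p^2}=\F_p$, so $h_J$ is $1$ or $h$ by \eqref{exponent}.
Hence $g$ or $f/g$ divides $q$. Both are non-constant and satisfy
\eqref{bad}, a contradiction.
\end{proof}

\subsection{Global case}

There are two equations in \eqref{bad}, so the bad polynomials have
codimension at least two. This allows an elementary form of Ekedahl's
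sieve \cite{Ekedahl}.

\begin{lemm}\label{global}
There is a monic irreducible $f\in\Z[x]$ of degree $d$, with only real
roots, such that $f(0)=\pm1$, $f(1)=\pm1$ and $f$ is good modulo every
prime.
\end{lemm}

\begin{proof}
Let $\mathcal{P}$ be the affine space of monic polynomials of degree $d$
with $f(0)=\varepsilon_0$ and $f(1)=\varepsilon_1$. Over any ring its
points are the polynomials
\[ x^{d-1}(x-1)+\varepsilon_0+(\varepsilon_1-\varepsilon_0)x+x(x-1)w,
   \qquad \deg w\leqslant d-3, \]
so it has dimension $d-2$. A bad complex point of $\mathcal{P}$ is a
product of two monic polynomials of degrees $j\geqslant2$ and
$d-j\geqslant2$ whose values at $0$ and $1$ are $\pm1$. Hence the Zariski
closure $Z$ of the bad complex points has dimension at most $d-4$, and is
empty if $d=3$.

Choose an integer point $f_0\notin Z$. Badness is the solvability of one
of finitely many systems of polynomial equations. By the Nullstellensatz,
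a system with integer coefficients and no complex solution has no
solution in large characteristic. So the set $\Pi_0$ of primes modulo
which $f_0$ is bad is finite.

Write $f_\lambda=f_0+\lambda x(x-1)w$, and choose $w\in\Z[x]$ so that:
\begin{enumerate}
\item $f_1$ is good modulo every $p\in\Pi_0$,
\item $x(x-1)w$ has degree $d-1$ and simple real roots,
\item $f_\lambda\notin Z$ for all $\lambda\in\C$.
\end{enumerate}
This is possible. By Lemma \ref{local} and the Chinese remainder theorem,
the first condition holds on a coset of a finite index subgroup of
$\Z^{d-2}$. The second holds on a non-empty open cone of $\R^{d-2}$, and
the intersection of these two sets is Zariski dense. The third holds
outside the cone of the lines joining $f_0$ to $Z$, which has dimension
at most $d-3$.

By the Nullstellensatz again, the set $\Pi_1$ of primes $p$ such that
$f_\lambda$ is bad for some $\lambda\in\F_p$ is finite. Let $\lambda$ be
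an integer congruent to $1$ modulo the primes of $\Pi_0$ and to $0$
modulo those of $\Pi_1\setminus\Pi_0$. Then $f=f_\lambda$ is good modulo
every prime. If $\lambda$ is large, $f/\lambda$ is close to $x(x-1)w$, so
$f$ has at least $d-1$ real roots, and therefore $d$ of them. Finally $f$
is irreducible, because a monic factor in $\Z[x]$ satisfies \eqref{bad}.
\end{proof}

For $k=2$ one can take $f=x^3-x^2-2x+1$, which has no root modulo $2$ or
$3$.

\subsection{Homology of the group of units}

Let $\zeta$ be a root of $f$, let $L=\Z[\zeta]\simeq\Z^d$, and let $A$ be
the group of squares of units of this ring. By Dirichlet's theorem
$A\simeq\Z^k$. It acts on $L$ by multiplication, and it contains
$\zeta^2$ and $(\zeta-1)^2$.

\begin{prop}\label{homology}
For $0<j<d$ and all $i\geqslant0$ we have $H_i(A;\Lambda^jL)=0$.
\end{prop}

\begin{proof}
Let $p$ be a prime. Over $\overline{\F}_p$, multiplication by $\zeta$ is
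triangular in some basis, with the roots of $f$ on the diagonal. In the
induced basis of $\Lambda^jL\otimes\overline{\F}_p$, the elements
$\zeta^2$ and $(\zeta-1)^2$ are both triangular. Their diagonal entries
are the pairs $(g(0)^2,g(1)^2)$, where $g$ is a monic factor of $f$ of
degree $j$. None of these pairs is $(1,1)$, so this module has no
non-zero quotient on which $A$ acts trivially. As this holds for all $p$,
the finitely generated group $H_0(A;\Lambda^jL)$ is zero.

In other words $\Lambda^jL=I\cdot\Lambda^jL$, where $I\subset\Z[A]$ is
the augmentation ideal. By Nakayama's lemma some element of $1+I$
annihilates $\Lambda^jL$. Since $\Z[A]$ is commutative, this element acts
on $\mathrm{Tor}_i^{\Z[A]}(\Z,\Lambda^jL)$ both as the identity and as
zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The topology of the punctured suspension}
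%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now introduce the open manifold common to all our examples, and show
that it embeds in $\R^n$ with full measure.

\subsection{Notations}

The $d$ real embeddings of $\mathbb{Q}(\zeta)$ identify $L$ with a
lattice of $\R^d$, on which $A$ acts by positive diagonal matrices of
determinant one. Fix an isomorphism $\Z^k\simeq A$ and extend this action
to $t\in\R^k$:
\[ D(t)=\mathrm{diag}\left(e^{\chi_1(t)},\dots,e^{\chi_d(t)}\right). \]
By Dirichlet's theorem, the linear map $\chi=(\chi_1,\dots,\chi_d)$ is an
isomorphism from $\R^k$ onto the hyperplane of vectors with zero sum. In
particular any $k$ of the $\chi_i$ are independent.

The suspension $X$ is the set of pairs $(\theta,x)$ with $\theta\in\T^k$
and $x\in\R^d/D(\theta)L$, endowed with the action
\[ t\cdot(\theta,x)=(\theta+t,D(t)x). \]
Let $\mu_0$ be the invariant volume $d\theta\,dx$, normalized. The
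transverse exponents are the $\chi_i$. Since $A$ contains hyperbolic
automorphisms of $\R^d/L$, the measure $\mu_0$ is ergodic and has positive
entropy, so it is a Cartan measure. We remove a compact orbit and set
\[ U=X\setminus\{x=0\}. \]
The end of $U$ is parametrized by $\T^k\times\{0<|x|<\varepsilon\}$.

\begin{rema}\label{transport}
If $U$ embeds equivariantly, as an open set, in a compact manifold with a
smooth action of $\R^k$, then the image of $\mu_0$ is a Cartan measure.
Indeed two Riemannian metrics are comparable on each compact subset of
$U$, so by Poincar\'e recurrence the exponents are unchanged.
\end{rema}

\subsection{Admissible ends}

\begin{defi}
Let $W$ be a connected $n$-manifold, obtained from a compact one by
adding an end $\T^m\times\Sp^{v-1}\times(0,\varepsilon)$, where $m+v=n$.
We denote the coordinates by $(\theta,\omega,\sigma)$, with $\sigma\to0$
at infinity. A \emph{parallel torus} is a set
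$\T^m\times\{(\omega,\sigma)\}$. We say that $W$ is \emph{admissible of
type $m$} if the inclusion of a parallel torus is an isomorphism in
integral homology, and if its fundamental group normally generates
$\pi_1(W)$.
\end{defi}

\begin{lemm}\label{Uadm}
The manifold $U$ is admissible of type $k$.
\end{lemm}

\begin{proof}
The map $\theta:U\to\T^k$ is a bundle whose fiber is a punctured torus.
The homology of the fiber is $\Lambda^jL$ in degree $j<d$, and zero in
higher degrees. By Proposition \ref{homology} and the Serre spectral
sequence, $\theta$ is an isomorphism in homology. A parallel torus is a
section of $\theta$, whence the first condition. As $d\geqslant3$ we have
$\pi_1(U)=L\rtimes A$, and its quotient by the normal closure of $A$ is
$H_0(A;L)=0$.
\end{proof}

\subsection{Collapsing a circle}

Let $W$ be admissible of type $m\geqslant1$, and let $\Delta\subset\C$ be
the open disk of radius $\varepsilon$. We glue
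$\T^{m-1}\times\Delta\times\Sp^{v-1}$ to $W$ by means of the coordinate
\[ z=\sigma e^{2\pi i\theta_1}\in\Delta\setminus\{0\}. \]
This gives a closed manifold $\widehat W$, in which the complement of $W$
is the codimension two submanifold $\{z=0\}$. Choose
$\omega_0\in\Sp^{v-1}$ and set
\[ T=\T^{m-1}\times\{(0,\omega_0)\},\qquad W'=\widehat W\setminus T. \]
We parametrize the end of $W'$ by polar coordinates in any chart of
$\Delta\times\Sp^{v-1}$ centered at $(0,\omega_0)$.

\begin{lemm}\label{collapse}
The manifold $W'$ is admissible of type $m-1$.
\end{lemm}

\begin{proof}
We have $W'=W\cup O$, where
$O=\T^{m-1}\times\Delta\times(\Sp^{v-1}\setminus\{\omega_0\})$. The
intersection $W\cap O$ retracts by deformation onto a parallel torus of
$W$, and $O$ onto a parallel torus of $W'$. By excision,
$H_*(W',O)=H_*(W,W\cap O)=0$. By van Kampen's theorem, $\pi_1(W')$ is
generated by the images of $\pi_1(W)$ and $\pi_1(O)$, and the first lies
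in the normal closure of the second.
\end{proof}

\begin{prop}\label{embed}
An admissible manifold embeds, as an open set of full measure, in the
interior of any connected $n$-manifold $M$.
\end{prop}

\begin{proof}
By Lemma \ref{collapse} it is an open set of full measure in an
admissible manifold of type $0$. The latter is contractible and simply
connected at infinity. Since $n\geqslant5$, it is diffeomorphic to $\R^n$
by Stallings' theorem \cite{Stallings}. Finally, for a complete metric on
the interior of $M$, the complement of the cut locus of a point is open,
of full measure and diffeomorphic to $\R^n$.
\end{proof}

We shall also use two classical facts \cite{KM,Smale}. A homotopy
$5$-sphere is diffeomorphic to $\Sp^5$. For a homotopy sphere $\Sigma$ of
dimension $n\geqslant5$, the sum $\Sigma\#(-\Sigma)$ is diffeomorphic to
$\Sp^n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
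\section{Compactifications of the punctured suspension}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The previous section ignored the action. Whether the action extends from
$U$ to $\widehat U$ depends on the coordinates chosen on the end, and we
shall make two different choices. A dot denotes the derivative along the
infinitesimal generator associated to some $t\in\R^k$.

\subsection{Analytic case}

Let $V_j=\C^j\times\R^{d-j}$. We call an endomorphism of $V_j$
\emph{diagonal} if it multiplies each complex coordinate by a complex
number and each real coordinate by a real number.

\begin{lemm}\label{tower}
For $0\leqslant j\leqslant k$ there is a closed analytic manifold $P_j$,
containing $U$ as an open set of full measure, on which the action
extends analytically and $\mu_0$ has a positive analytic density.
Moreover it contains a torus $T_j$ such that:
\begin{itemize}
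\item a neighborhood of $T_j$ is analytically identified with a
      neighborhood of $\T^{k-j}\times\{0\}$ in $\T^{k-j}\times V_j$,
\item in these coordinates $(\theta,x)$ the density is constant, and each
      generator has $\dot\theta$ constant and $\dot x=Bx$ with $B$
      diagonal,
\item with the end given by these coordinates, $P_j\setminus T_j$ is
      admissible of type $k-j$ and contains $U$.
\end{itemize}
\end{lemm}

\begin{proof}
We start from $P_0=X$ and $T_0=\{x=0\}$. Assume that $P_j$ is built for
some $j<k$, and let $v=\dim_\R V_j$. On the end of $W=P_j\setminus T_j$
we use the coordinates
\[ \omega=x/|x|,\qquad\sigma=|x|^{v/2}, \]
and we set $P_{j+1}=\widehat W$. The generators are given by
\[ \dot\omega=B\omega-\langle B\omega,\omega\rangle\omega,\qquad
   \dot z=\left(\frac v2\langle B\omega,\omega\rangle
          +2\pi i\dot\theta_1\right)z, \]
so they are analytic. Since $|x|^{v-1}d|x|=\frac2v\,\sigma\,d\sigma$, the
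density is analytic and positive.

As $j<k$, we can single out a real coordinate and write $x=(x',\xi)$. Let
$\omega_0=(0,1)$, and let $T_{j+1}$ be the corresponding torus. Lemma
\ref{collapse} gives the third property. On the hemisphere where the last
coordinate $\omega_v$ of $\omega$ is positive, the functions
\[ z'=\xi^{v/2}e^{2\pi i\theta_1}=\omega_v^{v/2}z,\qquad
   w=x'/\xi=\omega'/\omega_v \]
form an analytic chart centered at $(0,\omega_0)$, with values in
$V_{j+1}$. They are monomials in the old coordinates, so the generators
are again diagonal. Finally
$d\theta_1\,dx=\xi^{v-1}d\xi\,d\theta_1\,dw$ is a constant multiple of the
Lebesgue measure in $(z',w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoAnalytic}]
The torus $T_k$ is a point and its complement is contractible. Hence
$\Sigma=P_k$ is a homotopy sphere, and its volume is a Cartan measure by
Remark \ref{transport}.

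Near this point the action is linear on $\R^n$. Glue two copies of
$P_k\setminus T_k$ to the two sides of
$\Sp^{n-1}\times(-\varepsilon,\varepsilon)$, using the coordinates
$\omega=x/|x|$ and $\tau=\pm|x|^n$. Then $\dot\omega$ is as above,
$\dot\tau=n\langle B\omega,\omega\rangle\tau$, and the density is a
constant multiple of $d\omega\,d\tau$. We get an analytic volume
preserving action on $\Sigma\#(-\Sigma)\simeq\Sp^n$, with two copies of
$(U,\mu_0)$ as ergodic components.

Diffeomorphic closed analytic manifolds are analytically diffeomorphic
\cite{Grauert}, so the identifications with standard spheres can be taken
analytic.
\end{proof}

\subsection{Smooth case: creating a flat torus}

To reach an arbitrary manifold, we need the generators to be flat along
the torus $T\subset\widehat U$. We are not free to use a time change,
since multiplying the generators by a function destroys their
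commutation. We obtain the slowing down from a change of coordinates
alone. For $s>0$, let
\begin{equation}\label{Rc}
R(s)=\exp(-e^{1/s}),\qquad c(s)=R(s)/R'(s)=s^2e^{-1/s}.
\end{equation}
Both functions are flat at $0$.

\begin{prop}\label{flat}
There are coordinates on the end of $U$, with the same parallel tori, for
which the generators and the density of $\mu_0$ extend smoothly to
$\widehat U$ and are flat along a torus
$T=\T^{k-1}\times\{(0,\omega_0)\}$.
\end{prop}

\begin{proof}
\emph{We first replace the round sphere by a rounded cube.} Let $\psi$ be
a smooth even function with $\psi=0$ on $[-1,1]$, $\psi'>0$ on
$(1,\infty)$ and $\psi(2)=1$. Set
\[ S=\Big\{y\in\R^d\ ;\ \sum_i\psi(y_i)=1\Big\}\subset[-2,2]^d,
   \qquad p_i=y_i\psi'(y_i)\geqslant0. \]
On $S$ we have $\sum p_i>0$, so radial projection identifies $S$ with
$\Sp^k$.

Let $\beta:\R\to[0,1]$ be smooth and even, equal to $1$ near $0$ and to
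$0$ outside $[-1,1]$. For $0<s<1$ and $u\in\R$, define
\[ q_s=\beta+s(1-\beta),\qquad
   g_s(u)=\int_1^{|u|}\Big(\frac1{q_s(r)}-1\Big)\frac{dr}r,\qquad
   G_s(u)=ue^{g_s(u)}. \]
The integrand vanishes near $r=0$, so these functions are smooth. We have
$G_s'=e^{g_s}/q_s>0$, and $G_s(u)=u^{1/s}$ for $u\geqslant1$. Thus $G_s$
is an odd diffeomorphism of $\R$. For $|u|\leqslant2$ we have
$g_s(u)\leqslant1/s$, and each partial derivative of $g_s(u)$ is bounded
by a constant times a power of $1/s$. Hence
\[ \eta_i=c(s)\,\partial_sg_s(y_i) \]
extends smoothly to $s=0$ and is flat there. Fix $s_0<1$ such that
$|\eta_i|\leqslant1/2$ when $s\leqslant s_0$ and $|y_i|\leqslant2$.

\emph{We now parametrize the end} by $(y,s)\in S\times(0,s_0)$, setting
\[ x_i=R(s)\,G_s(y_i). \]
Differentiating this relation, we get
\begin{equation}\label{dx}
dx_i=R(s)e^{g_s(y_i)}
 \left(\frac{dy_i}{q_s(y_i)}+y_i(1+\eta_i)\frac{ds}{c(s)}\right).
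\end{equation}
Let us check that $(y,s)$ are coordinates. Fix $x\neq0$, let
$y_i(s)=G_s^{-1}(x_i/R(s))$ and $\Psi(s)=\sum\psi(y_i(s))$. Note that
$q_s=s$ wherever $\psi'\neq0$. At any $s\leqslant s_0$ such that
$\Psi(s)=1$, formula \eqref{dx} therefore gives
\[ \Psi'(s)=-\frac s{c(s)}\sum_ip_i(1+\eta_i)<0. \]
So there is at most one such $s$, and it depends smoothly on $x$. There
is one when $x$ is small, because then $\Psi(s_0)=0$, whereas $\Psi(s)>1$
as soon as $R(s)2^{1/s}<\max|x_i|$. Thus $(y,s)\mapsto x$ is a
diffeomorphism onto a punctured neighborhood of $0$, and $x\to0$ exactly
when $s\to0$.

The generators are defined by $\dot\theta=t$ and $\dot x_i=\chi_i(t)x_i$.
By \eqref{dx} and the constraint $\sum\psi'(y_i)\dot y_i=0$, the second
equation becomes
\begin{equation}\label{gen}
\dot s=c(s)\,a,\qquad
\dot y_i=y_i\,q_s(y_i)\big(\chi_i(t)-a(1+\eta_i)\big),\qquad
a=\frac{\sum p_i\chi_i(t)}{\sum p_i(1+\eta_i)}.
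\end{equation}
These expressions are smooth on $S\times[0,s_0)$. Let $E\subset S$ be the
open set where all the $y_i$ are greater than $1$. It is not empty, since
it meets the diagonal. On $E$ we have $q_s(y_i)=s$, so $\dot y/s$ is
smooth on $E\times[0,s_0)$.

\emph{Next we cancel the motion along the torus.} Let
$\lambda:\R^d\to\R^k$ be the linear map such that
$\lambda\circ\chi=\mathrm{Id}$ and $\lambda(1,\dots,1)=0$. Taking
logarithms coordinatewise, we have over $E$
\[ \frac1s\lambda(\log y)=\lambda(\log x), \]
and the derivative of this function along the generator is $t$. Choose a
smooth map $h:S\to\R^k$, compactly supported in $E$ and equal to
$\lambda(\log y)$ on a non-empty open set $E'$. We replace $\theta$ by
\[ \theta'=\theta-h(y)/s, \]
which does not change the parallel tori. Then
\[ \dot\theta'=t-dh(\dot y/s)+h(y)\,a\,c(s)/s^2 \]
is smooth on $S\times[0,s_0)$, and is identically zero for $y\in E'$.

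\emph{Finally we collapse a circle}, using the coordinates
$(\theta',y,\sigma)$ where $s=e^{-1/\sigma}$. The function $s$ is then a
smooth function of $z=\sigma e^{2\pi i\theta_1'}$, flat at $0$. The
vector fields $\partial/\partial\theta'_1$ and
$\sigma\,\partial/\partial\sigma$ are smooth in $z$, and
$\dot\sigma/\sigma=\sigma a\,c(s)/s$ is smooth and flat along $\{z=0\}$.
Hence the generators are smooth on $\widehat U$. For $y\in E'$ we have
$\dot\theta'=0$ and $\dot y$ is a smooth multiple of $s$. So the
generators are flat along $T$, provided $\omega_0\in E'$.

It remains to consider the density. Since $R(s)e^{C/s}\to0$ for every $C$,
the map $(y,s)\mapsto x$ is smooth up to $s=0$. Therefore
$d\theta\,dx=J\,d\theta'\,dy\,ds$ with $J$ smooth on $S\times[0,s_0)$. As
$ds=s\sigma^{-3}\,\sigma\,d\sigma$, this density is smooth on
$\widehat U$ and flat along $\{z=0\}$.
\end{proof}

\subsection{Smooth case: passing to an arbitrary manifold}

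Katok \cite{Katok79} transported diffeomorphisms from a disk to any
surface by making them sufficiently flat at the boundary. The next lemma
shows that, up to a conjugacy, ordinary flatness is always sufficient.

\begin{lemm}\label{stretch}
Let $W=\widehat U\setminus T$ and let $\iota$ be an open embedding of $W$
in the interior of a compact manifold $M$. There is a diffeomorphism
$\Phi$ of $W$ with the following property. If $Y$ is a smooth vector
field or density on $\widehat U$ which is flat along $T$, then
$\iota_*\Phi^*Y$, extended by zero, is smooth on $M$.
\end{lemm}

\begin{proof}
Use polar coordinates $(\xi,r)$ around $T$, where $\xi$ lies in a compact
manifold and $0<r\leqslant1$. For each $j\geqslant1$ there is a
continuous function $w_j>0$ on $(0,1]$ such that, along the level $r$,
the map $\iota_*$ multiplies the size of $j$-jets by at most $w_j(r)$.
Choose a continuous function $b>0$ on $(0,1]$ with $b\leqslant1/w_j$ on
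$(0,1/j]$ for all $j$.

For $i\geqslant2$ let $\varphi_i$ be smooth and convex on $[0,1]$, zero
on $[0,1/i]$ and positive elsewhere. If the numbers $\delta_i>0$ decrease
fast enough, $\varphi=\sum\delta_i\varphi_i$ is smooth on $[0,1]$ and
satisfies $0<\varphi\leqslant b$ on $(0,1]$. By convexity,
$\varphi'\geqslant\varphi$. Modify $\varphi$ away from $0$ to make it a
diffeomorphism of $(0,1]$ equal to the identity near $1$, and set
$\Phi(\xi,r)=(\xi,\varphi(r))$.

The coefficients of $\Phi^*Y$ have the form
$F(\xi,\varphi(r))\,\varphi'(r)^e$, where $e\in\{-1,0,1\}$ and $F$ is flat
along $\{r=0\}$. The derivatives of $\varphi$ are bounded and
$1/\varphi'\leqslant1/\varphi$ near $0$. Hence every derivative of these
coefficients is $O(\varphi^2)$. The $j$-jet of $\iota_*\Phi^*Y$ is thus
$O(w_j\varphi^2)=O(\varphi)$, and it tends to zero with $r$.

Along a sequence of $\iota(W)$ converging to a point outside $\iota(W)$,
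the coordinate $r$ tends to $0$. So all the derivatives of
$\iota_*\Phi^*Y$ tend to zero at the frontier of $\iota(W)$. By the mean
value theorem, the extension by zero is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoSmooth}]
Take $\widehat U$ and $T$ from Proposition \ref{flat}. By Lemmas
\ref{Uadm} and \ref{collapse}, $W=\widehat U\setminus T$ is admissible.
Proposition \ref{embed} gives an open embedding $\iota:W\to M$ whose
image has full measure. Apply Lemma \ref{stretch} to the generators and
to the density of $\mu_0$. We obtain $k$ commuting smooth vector fields
on $M$, vanishing on its boundary, and a smooth invariant density. The
map $\iota\circ\Phi^{-1}$ embeds $U$ equivariantly onto an open set of
full measure, on which this density is positive. Remark \ref{transport}
concludes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
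\section{Locally free actions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to Theorem \ref{TheoFree}. The \emph{standard action} on
$\Theta=\T^k\times\D^d$ is generated by the vector fields
$\partial/\partial\theta_j$. A \emph{standard tube} of an action is an
embedded copy of $\Theta$ in a neighborhood of which the action is
standard.

\subsection{Opening a compact orbit}

The following construction is close to the filling of holes used for
$\Z^k$ in \cite{KRH07}.

\begin{lemm}\label{open}
Let $\alpha$ be a smooth locally free action of $\R^k$ on a closed
$n$-manifold $M$, and let $O$ be a compact orbit. The action on
$M\setminus O$ extends to a smooth locally free action on a manifold
diffeomorphic to $M$ which, after a linear change of coordinates in
$\R^k$, has a standard tube.
\end{lemm}

\begin{proof}
Write $O=\R^k/\Gamma$, and let $\rho:\Gamma\to\mathrm{GL}(V)$ be the
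representation of the stabilizer on a normal space. The normal bundle
$\nu$ is the set of classes $[\tau,v]$, with $\tau\in\R^k$, $v\in V$ and
$[\tau+\gamma,v]=[\tau,\rho(\gamma)v]$. The Zariski closure $H$ of
$\rho(\Gamma)$ is abelian and has finitely many components, so it is the
product of its identity component by a finite group. We can therefore
write
\[ \rho(\gamma)=e^{B(\gamma)}\rho_1(\gamma), \]
where $B$ is a linear map from $\R^k$ to the Lie algebra of $H$ and the
homomorphism $\rho_1$ has finite image. For $0\leqslant u\leqslant1$ the
formula
\[ \alpha_u(t)[\tau,v]=[\tau+t,e^{-uB(t)}v] \]
defines an action on $\nu$, and on the bundle $S(\nu)$ of its half-lines.
These actions cover the action on $O$, so they are locally free. The
action $\alpha_0$ is the linearization of $\alpha$, while $\alpha_1$
factors through the torus $\R^k/\ker\rho_1$.

In polar coordinates $(\xi,r)\in S(\nu)\times[0,\varepsilon)$ around $O$,
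a generator of $\alpha$ can be written
$Y(\xi,r)+a(\xi,r)\,r\,\partial/\partial r$. Here $Y$ is tangent to
$S(\nu)$, both $Y$ and $a$ are smooth, and $Y(\xi,0)$ is the
corresponding generator of $\alpha_0$. Pulling back by $r=R(s)$, with $R$
as in \eqref{Rc}, we get
\[ Y(\xi,R(s))+a(\xi,R(s))\,c(s)\frac{\partial}{\partial s}, \]
which agrees with $Y(\xi,0)$ to infinite order along $\{s=0\}$. We may
thus attach a collar $S(\nu)\times[-1,0]$ and act on its level $s$ by
$\alpha_{u(s)}$, where $u$ is smooth, equal to $0$ near $0$ and to $1$
near $-1$. We close up with the unit disk bundle of an
$\alpha_1$-invariant metric on $\nu$, on which we act by $\alpha_1$.

Only a collar has been inserted, so the manifold is unchanged. A tubular
neighborhood of a free orbit of $\R^k/\ker\rho_1$ in the disk bundle is a
standard tube.
\end{proof}

Apply this lemma to $X$ and to the orbit $\{x=0\}$, with $e^{B(t)}=D(t)$
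and $\rho_1$ trivial. The disk bundle is then itself a standard tube. Let
$N$ be the complement of its interior. It is the union of $U$ and a
collar, its boundary is $\partial\Theta$, and it carries a locally free
action which is standard near the boundary.

\begin{lemm}\label{glue}
Let $C$ be the closure of the complement of an embedded copy of $\Theta$
in $\Sp^n$. Then $N\cup_{\partial\Theta}C$ is a homotopy sphere.
\end{lemm}

\begin{proof}
The core of $\Theta$ has codimension $d\geqslant3$, so $C$ is simply
connected. By Lemma \ref{Uadm} and van Kampen's theorem, so is $N\cup C$.
The identity of $\partial\Theta$ extends to a continuous map
$N\to\Theta$: take the projection $\theta$ for the first factor, and any
extension for the second. By Lemma \ref{Uadm} this map is an isomorphism
in homology. By the Mayer--Vietoris sequence, so is the resulting map
$N\cup C\to\Sp^n$.
\end{proof}

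\subsection{Insertion in a standard tube}

Replacing a standard tube by $N$ usually changes the fundamental group.
We first produce a tube lying in a ball, by creating closed orbits in
flow boxes as Wilson did for flows \cite{Wilson}.

\begin{lemm}\label{small}
There is a smooth locally free action on $\Theta$, standard near the
boundary, which has a standard tube contained in an open ball.
\end{lemm}

\begin{proof}
Fix a proper open arc $I\subset\T^1$. By induction on $j$, we build an
action with a standard tube $\Theta_j$ such that
$\theta_1,\dots,\theta_j$ take their values in $I$ on $\Theta_j$, and
such that the last $k-j$ angular coordinates of $\Theta_j$ are
$\theta_{j+1},\dots,\theta_k$. We start from $\Theta_0=\Theta$.

Let $(\phi,w)$ be the coordinates of $\Theta_{j-1}$, so that
$\phi_j=\theta_j$. Let $Y$ be the vector field of period one which rotates
the plane $(w_1,w_2)$. Choose a $Y$-invariant smooth function
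$\kappa(\phi_j,w)$, equal to $1$ on a non-empty open set and compactly
supported in
\[ \{\phi_j\in I,\ |w|<1,\ (w_1,w_2)\neq0\}. \]
Replace the $j$-th generator by
$(1-\kappa)\,\partial/\partial\phi_j+\kappa Y$. This vector field commutes
with the other generators and is everywhere independent of them. The
interior of $\{\kappa=1\}$ contains a standard tube $\Theta_j$. Its $j$-th
angular coordinate is the polar angle of $(w_1,w_2)$ divided by $2\pi$,
the other ones are unchanged, and $\phi_j$ becomes one of its transverse
coordinates.

In the end, $\Theta_k$ lies in $I^k\times\mathrm{int}\,\D^d\simeq\R^n$.
\end{proof}

\begin{prop}\label{plug}
There is a smooth locally free action on $\Theta$, standard near the
boundary, which has a null-homotopic compact orbit and an invariant open
set equivariantly diffeomorphic to $U$.
\end{prop}

\begin{proof}
Replace the tube $\Theta_k$ of Lemma \ref{small} by $N$. We obtain a
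locally free action on a manifold $\Theta'$. Since $\Theta_k$ lies in a
ball, Lemma \ref{glue} shows that $\Theta'\simeq\Theta\#\Sigma$ relative
to the boundary, for some homotopy sphere $\Sigma$. The modified ball is
simply connected, so the compact orbits of $\partial N$ are
null-homotopic.

Now choose two disjoint round balls $D_+$ and $D_-$ in the interior of
$\D^d$. Identify them with $\D^d$ by similarities, one preserving and one
reversing the orientation. Replace each of the tubes $\T^k\times D_\pm$
of the standard action by $\Theta'$. The result is
$\Theta\#\Sigma\#(-\Sigma)$, which is diffeomorphic to $\Theta$ by a map
equal to the identity near the boundary.
\end{proof}

\subsection{Existence of a compact orbit}

The converse implication is an adaptation of Katok's closing lemma
\cite{Katok80}.

\begin{lemm}\label{closing}
A smooth locally free action $\alpha$ of $\R^k$ on a closed $n$-manifold
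which has a Cartan measure has a compact orbit.
\end{lemm}

\begin{proof}
Let $F=\alpha(t)$, where no transverse exponent vanishes at $t$. Fix a
Riemannian metric and let $\nu_x$ be the normal space to the orbit at $x$.
The exponential map identifies a ball of $\nu_x$, of fixed radius, with a
local transversal. For $y$ near $F(x)$, applying $F$ and sliding along the
local orbits gives a map $f_{x,y}$ from a smaller ball of $\nu_x$ to
$\nu_y$. These maps depend continuously on $(x,y)$ and are uniformly
bounded in the $\mathcal{C}^2$ topology. Moreover $f_{x,F(x)}$ fixes $0$,
and its derivative there is a cocycle without zero exponent.

We use Lyapunov norms \cite{BP}. There are $0<\varepsilon<\delta$ and,
almost everywhere, a measurable invariant splitting
$\nu_x=E^s_x\oplus E^u_x$, norms $\|\cdot\|_x$ and a function
$\ell\geqslant1$ with the following properties. The norm of a vector is
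the maximum of the norms of its two components. The cocycle contracts
$E^s$ and expands $E^u$ by a factor at least $e^\delta$. Finally,
\[ |v|\leqslant\|v\|_x\leqslant\ell(x)|v|,\qquad
   e^{-\varepsilon}\leqslant\ell(F(x))/\ell(x)\leqslant e^\varepsilon. \]
For the norms $\ell(x)\|\cdot\|_x$, the maps $f_{x,F(x)}$ are thus
uniformly hyperbolic at $0$, and have uniformly bounded second
derivatives on balls of fixed radius.

By Lusin's theorem and Poincar\'e recurrence, there are a point $x$ and
arbitrarily large integers $m$ such that $F^m(x)$, with its splitting and
its norm, is arbitrarily close to $x$. Set $x_i=F^i(x)$ for
$0\leqslant i<m$, and $f_i=f_{x_i,x_{i+1}}$ with indices modulo $m$.
Consider the map
\[ (v_i)_{i\in\Z/m}\longmapsto\big(v_{i+1}-f_i(v_i)\big)_{i\in\Z/m}, \]
the spaces of sequences having the supremum norm. Its value at $0$ is
arbitrarily small and its second derivative is bounded. By hyperbolicity,
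its derivative at $0$ has an inverse bounded independently of $m$. The
contraction principle gives a zero $(v_i)$ at which the derivative is
still invertible. This means that $v_0$ is a fixed point of
$f_{m-1}\circ\dots\circ f_0$ at which $1$ is not an eigenvalue.

So there are a point $p$ and $t'\in\R^k$ such that $\alpha(t')$ fixes $p$,
and such that the eigenvalue $1$ of its differential at $p$ has algebraic
multiplicity exactly $k$. By commutation, $\alpha(t')$ fixes the whole
orbit of $p$, with the same characteristic polynomial at each point. By
continuity, this remains true at any point $q$ of the closure of this
orbit. Near $q$, the implicit function theorem shows that the fixed
points of $\alpha(t')$ lie in a submanifold of dimension $k$. They include
the local orbit of $q$, which has dimension $k$, so near $q$ they coincide
with it. Hence $q$ lies on the orbit of $p$, which is therefore compact.
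\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoFree}]
The first condition implies the second by Lemma \ref{closing}. Assume the
second. By Lemma \ref{open}, $M$ carries a locally free action with a
standard tube. On this tube we substitute the action of Proposition
\ref{plug}. The new action is locally free, has a null-homotopic compact
orbit, and has a Cartan measure by Remark \ref{transport}.

In a suspension, every compact orbit covers the base $\T^k$, and so is
not null-homotopic. As a time change preserves the orbits, our action is
not a time change of a suspension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
L.~Barreira and Ya.~Pesin.
\newblock {\em Nonuniform hyperbolicity}.
\newblock Cambridge University Press, 2007.

\bibitem{CS}
S.~Cappell and J.~Shaneson.
\newblock There exist inequivalent knots with the same complement.
\newblock {\em Ann. of Math.}, 103, 1976.

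\bibitem{Ekedahl}
T.~Ekedahl.
\newblock An infinite version of the Chinese remainder theorem.
\newblock {\em Comment. Math. Univ. St. Paul.}, 40, 1991.

\bibitem{EIP}
H.~Endo, K.~Iwaki and A.~Pajitnov.
\newblock Cappell--Shaneson polynomials.
\newblock arXiv:2507.10885.

\bibitem{Grauert}
H.~Grauert.
\newblock On Levi's problem and the imbedding of real-analytic manifolds.
\newblock {\em Ann. of Math.}, 68, 1958.

\bibitem{HPT}
H.~Hu, Ya.~Pesin and A.~Talitskaya.
\newblock Every compact manifold carries a hyperbolic Bernoulli flow.
\newblock In {\em Modern dynamical systems and applications}. Cambridge
University Press, 2004.

\bibitem{KKRH}
B.~Kalinin, A.~Katok and F.~Rodriguez Hertz.
\newblock Nonuniform measure rigidity.
\newblock {\em Ann. of Math.}, 174, 2011. Problems are numbered as in
arXiv:0803.3094.

\bibitem{Katok79}
A.~Katok.
\newblock Bernoulli diffeomorphisms on surfaces.
\newblock {\em Ann. of Math.}, 110, 1979.

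\bibitem{Katok80}
A.~Katok.
\newblock Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms.
\newblock {\em Publ. Math. IH\'ES}, 51, 1980.

\bibitem{KL}
A.~Katok and J.~Lewis.
\newblock Global rigidity results for lattice actions on tori and new
examples of volume-preserving actions.
\newblock {\em Israel J. Math.}, 93, 1996.

\bibitem{KRH07}
A.~Katok and F.~Rodriguez Hertz.
\newblock Uniqueness of large invariant measures for $\Z^k$ actions with
Cartan homotopy data.
\newblock {\em J. Mod. Dyn.}, 1, 2007.

\bibitem{KRH}
A.~Katok and F.~Rodriguez Hertz.
\newblock Arithmeticity and topology of smooth actions of higher rank
abelian groups.
\newblock {\em J. Mod. Dyn.}, 10, 2016. arXiv:1305.7262.

\bibitem{KM}
M.~Kervaire and J.~Milnor.
\newblock Groups of homotopy spheres: I.
\newblock {\em Ann. of Math.}, 77, 1963.

\bibitem{Klo1}
B.~Kloeckner.
\newblock On differentiable compactifications of the hyperbolic plane and
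algebraic actions of $\mathrm{SL}_2(\R)$ on surfaces.
\newblock arXiv preprint, 2005.

\bibitem{Klo2}
B.~Kloeckner.
\newblock Almost homogeneous manifolds with boundary.
\newblock arXiv:0804.2360.

\bibitem{Smale}
S.~Smale.
\newblock On the structure of manifolds.
\newblock {\em Amer. J. Math.}, 84, 1962.

\bibitem{Stallings}
J.~Stallings.
\newblock The piecewise-linear structure of Euclidean space.
\newblock {\em Proc. Cambridge Philos. Soc.}, 58, 1962.

\bibitem{Wilson}
F.~W. Wilson.
\newblock On the minimal sets of non-singular vector fields.
\newblock {\em Ann. of Math.}, 84, 1966.

\end{thebibliography}

\end{document}
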